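\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\Leb}{{\mathscr L}^{2n}}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\mm}{\mathsf m}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\Hus}{\tilde W_\e}
\newcommand{\df}{\operatorname{def}}

\title{Semiclassical limit with rough potentials: the optimal rate of convergence
and propagation of almost every coherent state}
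\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the limit $\e\to0$ in the Schr\"odinger equation
\begin{equation}\label{Sch}
i\e\partial_t\psi^\e_t=H_\e\psi^\e_t,\qquad H_\e=-\frac{\e^2}{2}\Delta+U,
\end{equation}
when the force $-\nabla U$ has only locally bounded variation, outside a closed set where $U$ may be arbitrarily singular. We find the optimal rate at which quantum dynamics approaches classical dynamics for random initial data. We also show that the coherent state centred at almost any point of phase space propagates, in $L^2$ norm, as it does for a smooth potential.

For regular potentials the limit is understood both for wave packets \cite{Hepp,Hag} and for Wigner measures \cite{LP}, and an algebraic rate holds when the force is Lipschitz \cite{GP}. For $BV$ forces the classical flow $\Phi_t$ exists only almost everywhere \cite{DL,Bou,Amb}. Ambrosio, Figalli, Friesecke, Giannoulis and Paul \cite{AFFGP} treated the sum of a repulsive Coulomb potential and a bounded Lipschitz potential with gradient in $BV_{\rm loc}$. They considered initial data depending on a random parameter $w$, whose orthogonal projections $\rho^\e_w$ satisfy
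\begin{equation}\label{opineq}
\E\rho^\e_w\le\Lambda(2\pi\e)^n\,{\rm Id}
\end{equation}
and whose Husimi transforms $\Hus\rho^\e_w$ converge to probability measures $\mu_w$. Assuming also a uniform bound on $\E\|H_\e\psi^\e_{0,w}\|_2^2$, their main result \cite[Theorem~9.1]{AFFGP} is
\begin{equation}\label{old}
\lim_{\e\to0}\E\sup_{|t|\le T}d\bigl(\Hus\rho^\e_{t,w},(\Phi_t)_\sharp\mu_w\bigr)=0,
\end{equation}
where $d$ metrizes weak convergence. Figalli, Ligab\`o and Paul \cite{FLP} proved the analogue for deterministic mixed states, with a locally Lipschitz regular part. As far as we know these are the strongest results in this generality; finer ones concern particular singularities \cite{AP,FGL}. Both proofs go by compactness and give no rate. Moreover \eqref{old} is convergence in probability, so it does not give the limit for any individual $w$.

Our only assumption on the potential is that, for some open set $\Omega\subset\R^n$,
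\begin{equation}\label{hypU}
U\in L^\infty_{\rm loc}(\Omega),\qquad\nabla U\in BV_{\rm loc}(\Omega;\R^n).
\end{equation}
The operator $H_\e$ can be any selfadjoint operator in $L^2(\R^n)$ given by \eqref{Sch} on $C^\infty_c(\Omega)$. Thus attractive singularities are allowed, and the force need not be locally bounded. No energy bound is imposed on the data. The results hold for as long as the classical trajectories exist, which in the settings of \cite{AFFGP,FLP} means for all times. They are the following.

\smallskip\noindent(A) \emph{Rate of convergence} (Theorem~\ref{rate}). Let $d$ be the bounded Lipschitz distance. If \eqref{opineq} holds, the initial data converge at some algebraic rate, and the classical trajectories stay in a compact subset of $\Omega\times\R^n$, then
\begin{equation}\label{new}
\E\sup_{|t|\le T}d\bigl(\Hus\rho^\e_{t,w},(\Phi_t)_\sharp\mu_w\bigr)\le\frac{C}{|\log\e|^2}.
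\end{equation}
The general form of this estimate contains \eqref{old} and the corresponding statement of \cite{FLP}. Since the right hand side is summable along $\e=2^{-k}$, convergence along this sequence is almost sure.

\smallskip\noindent(B) \emph{Optimality} (Theorem~\ref{sharp}). For $n\ge3$ the right hand side of \eqref{new} cannot be replaced by any $o(|\log\e|^{-2})$, even for Gaussian wave packets. For Lipschitz potentials, as in \cite{AFFGP}, it cannot be replaced by any $o(|\log\e|^{-4})$; in particular there is no algebraic rate.

\smallskip\noindent(C) \emph{Almost every coherent state} (Theorem~\ref{ae}). For $z=(x_0,p_0)$ set
\[
\TT^\e_zu(x):=\e^{-n/4}u\Bigl(\frac{x-x_0}{\sqrt\e}\Bigr)e^{ip_0\cdot(x-x_0)/\e}.
\]
For a.e.\ $z$ and all $u_0\in L^2(\R^n)$, as $\e\to0$ and without passing to subsequences,
\begin{equation}\label{norm}
\bigl\|e^{-itH_\e/\e}\TT^\e_zu_0-e^{iS(t)/\e}\TT^\e_{\Phi_t(z)}u(t)\bigr\|_2\to0
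\end{equation}
for all but countably many $t$. Here $S$ is the classical action, and $u$ evolves in the quadratic potential given by the Hessian of $U$ along the trajectory, which is a measure in time. The Husimi transforms concentrate at $\Phi_t(z)$ on the scale $\sqrt\e$, uniformly in time.

\smallskip
Both (A) and (C) rest on an estimate for the classical flow: it is $e^{Cs}$-Lipschitz outside a set of measure $Cs^{-2}$ (Corollary~\ref{lusin}). Estimates of this type go back to Crippa and De Lellis \cite{CDL}, for $W^{1,p}$ fields with $p>1$. For general $BV$ fields one has differentiability in measure \cite{BDN} and much weaker quantitative bounds \cite{HS}, and the exponential mixing bound conjectured by Bressan has just been disproved \cite{BC}. We exploit the second order structure of Newton's equation, as was done for other purposes in \cite{CJ}, and weigh positions and momenta differently, as in \cite{BBC}. Our covering argument is related to the maximal function on skewed cylinders of \cite{Yang} and to the flux estimates of \cite{BB}.

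To obtain (A) we show that a squeezed Husimi transform is transported by curves which solve Newton's equation up to an algebraically small error. For (C) the usual Duhamel argument is not enough, because we control the rescaled potential only in $L^1_tW^{2,1}_y$. We correct the wave packet by a phase solving a heat equation, and cut it off near a set of small parabolic capacity. The cut-off follows the truncation of potentials of Maz'ya and Adams, see \cite{AH}. The example in (B) uses random phases to produce exponential separation, an idea familiar from \cite{BXY}.

We leave three questions open. The best exponent in \eqref{new} for Lipschitz potentials is only located in $[2,4]$. We do not prove optimality for $n\le2$. Finally, for wave packets of width $\e^\alpha$ with $\alpha\ne1/2$ we obtain almost everywhere convergence along geometric sequences, but not in the continuous limit $\e\to0$.

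\section{Notation and preliminary results}\label{not}

We consider nonnegative times only; negative times follow by complex conjugation. For finite measures on $\R^{2n}$ we set
\[
d(\mu,\nu):=\sup\Bigl\{\int\phi\,d(\mu-\nu):\ |\phi|\le1,\ {\rm Lip}\,\phi\le1\Bigr\}.
\]
A density operator is a nonnegative operator $\rho$ of trace one, and $\rho_t:=e^{-itH_\e/\e}\rho\, e^{itH_\e/\e}$. Unit vectors are identified with their projections. With $\phi_*(y)=\pi^{-n/4}e^{-|y|^2/2}$, the Husimi transform is the probability density
\[
\Hus\rho(z):=(2\pi\e)^{-n}\langle\TT^\e_z\phi_*,\rho\,\TT^\e_z\phi_*\rangle .
\]
It is the convolution of the Wigner transform $W_\e\rho$ with the Gaussian $G_\e$ of variance $\e/2$, see \cite{LP}.

\subsection{The maximal flow}

Let $F=-\nabla U$ and $\bb(x,p)=(p,F(x))$, a divergence-free $BV_{\rm loc}$ field in $\Omega\times\R^n$. By \cite{Amb} and \cite[Section~5]{ACF} it has a unique maximal regular flow $\Phi_t(z)$, $0\le t<T_*(z)$, with these properties:
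\begin{itemize}
\item for a.e.\ $z$, the curve $t\mapsto\Phi_t(z)$ is a locally absolutely continuous solution of $\dot\g=\bb(\g)$ starting at $z$, and it is not contained in a compact subset of $\Omega\times\R^n$ if $T_*(z)<\infty$;
\item $(\Phi_t)_\sharp\Leb\le\Leb$.
\end{itemize}
Here and below, a measure is restricted to $\{T_*>t\}$ before being pushed forward by $\Phi_t$. For $K\subset\Omega\times\R^n$ compact and $T>0$ we set
\[
K_T:=\{z:\ T_*(z)>T\text{ and }\Phi_t(z)\in K\text{ for all }t\in[0,T]\}.
\]

\subsection{Localization}

Until Section~\ref{smain} we fix $K$, $T$ and an open set $O=\Omega'\times B_{R_0}\supset K$ with $\Omega'\Subset\Omega$. Constants may depend on $U$, $K$ and $T$. We shall apply $H_\e$ only to $H^2$ functions supported close to $\overline{\Omega'}$. These belong to its domain, since $H_\e$ is closed and $U$ is locally bounded. After multiplying $U$ by a cut-off function equal to $1$ near $\overline{\Omega'}$, we may therefore assume that $U$ is bounded and compactly supported, and that $\mm:=|D^2U|$ is a finite measure on $\R^n$.

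Let $\varrho\in C_c^\infty(B_1)$ be an even mollifier, $U_\ell=U*\varrho_\ell$, $F_\ell=F*\varrho_\ell$, and
\[
a_\ell(x):=\ell^{-n}\mm(B_\ell(x)),\qquad U^{x,\ell}(y):=U(y)-U_\ell(x)+F_\ell(x)\cdot(y-x).
\]
The Poincar\'e and Sobolev inequalities give, with $q=1+1/n$,
\begin{equation}\label{poinc}
\ell^{-n}\int_{B_\ell(x)}|F-F_\ell(x)|\le C\ell a_\ell(x),\qquad
\Bigl(\ell^{-n}\int_{B_\ell(x)}|U^{x,\ell}|^q\Bigr)^{1/q}\le C\ell^2a_\ell(x).
\end{equation}
Consequently, for $|x-x'|\le\ell$,
\begin{equation}\label{tele}
|F_{\ell/2}-F_\ell|\le C\ell a_\ell,\quad |U_{\ell/2}-U_\ell|\le C\ell^2a_\ell,\quad
|F_\ell(x)-F_\ell(x')|\le C\ell a_{2\ell}(x).
\end{equation}
Also $\|a_\ell\|_1\le C$ and $\|F-F_\ell\|_1\le C\ell$.

\section{Stability of the classical flow}

By a \emph{curve} we mean an absolutely continuous map $\g=(x,p):[0,T_\g]\to\R^n\times\overline B_{R_0}$ with $T_\g\le T$. Time integrals along curves are restricted to their lifespans. The \emph{defect} of a curve is $\df(\g):=\int|\dot\g-\bb(\g)|\,dt$. A finite measure $\eta$ on curves is \emph{$\Lambda$-regular} if, for every $t$, the law of $\g(t)$ on $\{T_\g>t\}$ is at most $\Lambda\Leb$.

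In this section $\ell$ and $\delta$ are powers of $2$. For an interval $I\subset[0,T]$ we define
\[
A_\ell:=\int_Ia_\ell(x(t))\,dt,\qquad E_\ell:=\frac1\ell\int_I|F-F_\ell|(x(t))\,dt,\qquad
M_\delta(\g,I):=\sup_{\ell\ge\delta}(A_\ell+E_\ell).
\]
By \eqref{tele} we have $E_\ell\le\frac12E_{\ell/2}+CA_\ell$, whence
\begin{equation}\label{MA}
M_\delta\le E_\delta+C_0\sup_{\ell\ge\delta}A_\ell .
\end{equation}
If two curves are defined on $I$, inserting $F_\ell$ with $\ell$ comparable to $\delta+\sup_I|x-x'|$ gives
\begin{equation}\label{pair}
\int_I|F(x)-F(x')|\,dt\le C_1\bigl(\delta+\sup_I|x-x'|\bigr)\bigl(M_\delta(\g,I)+M_\delta(\g',I)\bigr).
\end{equation}
We fix $c_0:=1/(4C_1)$ and write $|(x,p)|_\tau:=\max\{|x|,\tau|p|\}$.

\begin{lemma}[Maximal inequality]\label{maximal}
Let $\eta$ be $\Lambda$-regular and concentrated on curves with defect at most $\delta$. If $I$ has length $\tau$, then
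\[
\eta(\{\tau M_\delta(\cdot,I)>c_0\})\le C\Lambda\tau^2,
\]
with $C$ independent of $\delta$.
\end{lemma}

\begin{proof}
Since $\int E_\delta\,d\eta\le C\Lambda\tau$, the set $\{\tau E_\delta>c_0/2\}$ has measure at most $C\Lambda\tau^2$. Let $\Gamma$ be the set of curves with defect at most $\delta$, $\tau E_\delta\le c_0/2$ and $\tau M_\delta>c_0$. As $A_\ell\le C\tau\ell^{-n}$, for $\g\in\Gamma$ the supremum in \eqref{MA} is attained at some scale $\ell_\g$. Call its value $A_\g$. By \eqref{MA},
\begin{equation}\label{Ag}
c_0/\tau<M_\delta(\g,I)\le2C_0A_\g .
\end{equation}
In particular only finitely many scales $\ell_\g$ occur. Attach to $\g$ the tube
\[
\{(t,x,p):\ t\in I,\ t<T_\g,\ |p|\le R_0,\ |(x,p)-\g(t)|_\tau<\ell_\g\}.
\]
Its measure for $dt\otimes\mm\otimes dp$ is at least $c\,v(\ell_\g)A_\g$, where $v(\ell):=\ell^n\min\{R_0,\ell/\tau\}^n$. Going through the scales in decreasing order, we select a maximal family of disjoint tubes. It is finite, and
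\begin{equation}\label{disj}
\sum_{\g\text{ selected}}v(\ell_\g)A_\g\le C\tau .
\end{equation}
For every $\g'\in\Gamma$ there are a selected $\g$ and a time in $I$ at which $|\g'-\g|_\tau<2\ell_\g$.

Fix a selected $\g$, put $\ell=\ell_\g\ge\delta$, and let $L\ge8+4T$ be a power of $2$. Let $\g'$ come within distance $2\ell$ of $\g$ during $I$. One possibility is that $|\g'-\g|_\tau<L\ell$ at the left endpoint of $I$; such curves have measure at most $C\Lambda v(\ell)$. Otherwise the distance drops from $L\ell$ to $2\ell$. The two defects account for at most $2(1+T)\ell$ of this drop, so
\[
\int_{I\cap\{|\g'-\g|_\tau<L\ell\}}\bigl(|p'-p|+\tau|F(x')-F(x)|\bigr)\,dt\ge\ell .
\]
By regularity and \eqref{poinc}, the integral of the left hand side with respect to $d\eta(\g')$ is at most
\[
C\Lambda v(\ell)\int_I\Bigl(\frac\ell\tau+\tau\ell\,a_{L\ell}(x)+\tau|F-F_{L\ell}|(x)\Bigr)dt
\le C\Lambda v(\ell)\,\ell\,\bigl(1+\tau M_\delta(\g,I)\bigr).
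\]
By \eqref{Ag}, all such curves $\g'$ have total measure at most $C\Lambda\tau v(\ell)A_\g$. Summing and using \eqref{disj} we get $\eta(\Gamma)\le C\Lambda\tau^2$.
\end{proof}

Call a dyadic subinterval $I$ of $[0,T]$ \emph{bad} for $\g$ if $|I|M_\delta(\g,I)>c_0$, and let $N_\delta(\g)$ be the number of bad intervals. The parent of a bad interval is bad.

\begin{theorem}[Stability]\label{stab}
The following hold with $C$ independent of $\delta$.
\begin{itemize}
\item[(i)] If $\eta$ is as in Lemma~\ref{maximal}, then $\eta(\{N_\delta>s\})\le C\Lambda s^{-2}$ for $s\ge2$.
\item[(ii)] If $\g,\g'$ have defect at most $\delta$, then for all $t,t'$ in their common lifespan
\[
|\g(t)-\g'(t)|+\delta\le e^{C(1+N_\delta(\g)+N_\delta(\g'))}\bigl(|\g(t')-\g'(t')|+\delta\bigr).
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $N^k\le2^k$ count the bad intervals of length $2^{-k}T$. Lemma~\ref{maximal} gives $\int N^k\,d\eta\le C\Lambda2^{-k}$. Choose $j$ with $2^j\le s/2<2^{j+1}$. If $N_\delta>s$ then $\sum_{k\ge j}N^k>s/2$, and by Markov's inequality this happens on a set of measure at most $C\Lambda2^{-j}/s$.

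(ii) For a dyadic interval $I$ of length $\tau$, let $g(I)\ge1$ be the best constant in
\[
|\g(t)-\g'(t)|_\tau+\delta\le g(I)\bigl(|\g(t')-\g'(t')|_\tau+\delta\bigr),\qquad t,t'\in I.
\]
Suppose that $I$ is bad for neither curve, and let $D=\sup_I|x-x'|$ and $D'=\tau\sup_I|p-p'|$. By \eqref{pair},
\[
D\le|x(t')-x'(t')|+D'+2\delta,\qquad D'\le\tau|p(t')-p'(t')|+\tfrac12(D+\delta)+2T\delta ,
\]
so $g(I)\le C$. For any $I$ with children $I_1,I_2$ we have $g(I)\le2g(I_1)g(I_2)$, because $|\cdot|_{\tau/2}\le|\cdot|_\tau\le2|\cdot|_{\tau/2}$. Starting from $[0,T]$, split every interval that is bad for one of the curves. There are at most $N=N_\delta(\g)+N_\delta(\g')$ splittings, and they leave at most $N+1$ intervals. Hence $g([0,T])\le2^NC^{N+1}$.
\end{proof}

\begin{corollary}[Lusin--Lipschitz estimate]\label{lusin}
For $s\ge2$ there is a compact set $G_s\subset K_T$ with $\Leb(K_T\setminus G_s)\le Cs^{-2}$, whose trajectories have zero defect and satisfy $N_\delta\le s$ for all $\delta$. For $t\le T$ the map $\Phi_t$ is bi-Lipschitz on $G_s$ with constant $e^{Cs}$, and these trajectories satisfy
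\begin{equation}\label{tubes}
\sup_{\delta}M_\delta(\Phi_\cdot(z),[0,T])\le C(s).
\end{equation}
\end{corollary}

\begin{proof}
The trajectories issuing from $K_T$ define a $1$-regular measure, and $N_\delta$ increases as $\delta\downarrow0$. So Theorem~\ref{stab}(i) and inner regularity provide $G_s$. The Lipschitz bounds follow from (ii) as $\delta\to0$. For \eqref{tubes}, note that $[0,T]$ is covered by at most $s+1$ intervals which are not bad and have length at least $2^{-s}T$.
\end{proof}

\section{Estimates on solutions to \eqref{Sch} and on error terms}

Here we represent the quantum evolution by curves with small defect. Set $\beta:=1/(2n+1)$.

\begin{proposition}[Approximate characteristics]\label{char}
Let $\rho_w$ be random density operators satisfying \eqref{opineq} with $\Lambda\ge1$, and let $\e$ be small. There are random probability densities $f_t$ on $\R^{2n}$, and random measures $\eta_w$ on curves starting in $O$ and stopped on $\partial O$ or at time $T$, such that:
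\begin{itemize}
\item[(a)] $d(f_t,\Hus\rho_{t,w})\le C\e^\beta$ for all $t$ and $w$;
\item[(b)] under $\eta_w$ the initial point has density $(f_0+\e)1_O$, and at time $t$ the curves which have not reached $\partial O$ have density at most $(f_t+\e)1_O$;
\item[(c)] $\eta:=\E\eta_w$ is $2\Lambda$-regular, and $\int\df(\g)\,d\eta\le C\Lambda\e^\beta$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a real even function $g\in C_c^\infty(B_1)$ with $\|g\|_2=1$, and let $\lambda=\e^{1-\beta}$. For $z=(x,p)$ set
\[
g_z(y):=\lambda^{-n/2}g\Bigl(\frac{y-x}\lambda\Bigr)e^{ip\cdot(y-x)/\e},\qquad
f_t(z):=(2\pi\e)^{-n}\langle g_z,\rho_{t,w}g_z\rangle .
\]
Then $f_t=W_\e\rho_{t,w}*W_\e g_0$ is a probability density, and $f_t*G_\e=\Hus\rho_{t,w}*W_\e g_0$. The function $W_\e g_0$ is a fixed Schwartz function of integral one, rescaled by $\lambda$ in $x$ and by $\e/\lambda$ in $p$. Therefore $d(f_t,\Hus\rho_{t,w})\le C(\sqrt\e+\lambda+\e/\lambda)$, which gives (a).

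\smallskip\noindent{\bf The equation for $f$.}
Let $\BB(u,v):=2(2\pi\e)^{-n}\,{\rm Re}\langle u,\rho_{t,w}v\rangle$. Inequality \eqref{opineq} is preserved by the evolution, so
\[
\E f_t\le\Lambda,\qquad\E|\BB(u,v)|\le2\Lambda\|u\|_2\|v\|_2 .
\]
Moreover $\BB(iu,v)=-\BB(u,iv)$ and $\BB(u,iu)=0$. Denote by $g^j_z$ and $g_z^{jj}$ the functions obtained by applying $\partial_{y_j}$ and $\partial_{y_j}^2$ to the amplitude of $g_z$, leaving the phase unchanged. Direct differentiation gives
\begin{gather*}
\partial_{x_j}f=-\BB(g_z,g_z^j),\qquad
\partial_{p_j}f=\e^{-1}\BB\bigl(g_z,i(y-x)_jg_z\bigr),\\
\partial_{x_j}\BB(g_z,ig^j_z)=-\BB(g_z,ig_z^{jj}).
\end{gather*}
Near $\overline O$ we also have $\partial_tf=\e^{-1}\BB(g_z,iH_\e g_z)$. We expand $\Delta g_z$ and write $U(y)=U_\lambda(x)-F_\lambda(x)\cdot(y-x)+U^{x,\lambda}(y)$. With $\bb_\lambda=(p,F_\lambda(x))$ this yields
\[
\partial_tf+\bb_\lambda\cdot\nabla f+{\rm div}_xJ=\mathcal R,
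\]
where
\[
J_j:=-\frac\e2\BB(g_z,ig_z^j),\qquad\mathcal R:=\frac1\e\BB(g_z,iU^{x,\lambda}g_z).
\]
These functions are smooth in $z$, with derivatives continuous in $t$.

\smallskip\noindent{\bf The error terms.}
We have $\E|J|\le C\Lambda\e/\lambda=C\Lambda\e^\beta$. Since $|F_\lambda|\le C/\lambda$, the function $U^{x,\lambda}$ is bounded by a constant on $B_\lambda(x)$. As $q\le2$, \eqref{poinc} gives $\|U^{x,\lambda}g_z\|_2\le C(\lambda^2a_\lambda(x))^{q/2}$. By H\"older's inequality,
\[
\E\int_O|\mathcal R|\le C\Lambda\lambda^q/\e=C\Lambda\e^\beta .
\]
Let $e$ be the field whose $x$-component is $J$, whose $p_1$-component is $-\int_0^{p_1}\mathcal R\,dp_1'$, and whose other components vanish. Then $\E\int_O|e|\le C\Lambda\e^\beta$, and
\[
\partial_t(f+\e)+{\rm div}\Bigl((f+\e)\Bigl[\bb_\lambda+\frac e{f+\e}\Bigr]\Bigr)=0 .
\]
The field in square brackets is smooth in $z$. We let $\eta_w$ be the law of its integral curves with initial density $(f_0+\e)1_O$. Then (b) is the Jacobian formula, and it implies the regularity of $\eta$. Finally,
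\[
\int\df(\g)\,d\eta\le\int_0^T\!\!\int_O\bigl(\E|e|+2\Lambda|F-F_\lambda|\bigr)\le C\Lambda\e^\beta.\qedhere
\]
\end{proof}

\section{The potential along a typical trajectory}

In this section and the next we fix $G=G_s$, and constants may depend on $s$. For $z\in G$ we write $\Phi_t(z)=(X(t),P(t))$ and set
\[
V_r(t,y):=r^{-2}\bigl[U(X(t)+ry)-U(X(t))+rF(X(t))\cdot y\bigr].
\]
We discard the null set of points $z$ for which $X(t)$ is not a Lebesgue point of $U$ and $F$ for a.e.\ $t$. Parabolic balls are those of the distance $[t,y]:=(t^2+|y|^4)^{1/4}$.

\begin{proposition}[Blow-up]\label{blow}
For a.e.\ $z\in G$ there are a symmetric matrix-valued measure $\QQ$ on $[0,T]$ and a countable set $\Sigma\subset[0,T]$ such that the following hold as $r\to0$, for every $R\ge1$.
\begin{itemize}
\item[(a)] $V_r$, $\nabla_yV_r$ and $D^2_yV_r$ have bounded mass in $[0,T]\times B_R$, and $V_r$ converges weakly to the measure $V:=\frac12\QQ(dt)y\cdot y\,dy$.
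\item[(b)] If $t\notin\Sigma$, then $\lim_{h\to0}\limsup_{r\to0}\int_{|t'-t|<h}\int_{B_R}|V_r|\,dy\,dt'=0$.
\item[(c)] On $[0,T]\times B_R$ we can split $|D_y^2V_r|=m_r^g+m_r^b$ into nonnegative measures such that $\|m^b_r\|\to0$ and $m_r^g$ gives mass at most $C_R\theta^n$ to every parabolic ball of radius $\theta\le1$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{tubes}, $\int_0^Ta_\ell(X(t))\,dt\le C$ for all $\ell>0$. By \eqref{poinc} and \eqref{tele},
\begin{equation}\label{Vbound}
\int_{B_R}\bigl(|V_r|+|\nabla_y V_r|\bigr)\,dy\le C_R\sum_{j\ge0}2^{-j}a_{2^{-j}Rr}(X(t)).
\end{equation}
This proves the mass bounds. Let $\KK$ be the compact set $\{(t,\Phi_t(z')):t\le T,\ z'\in G\}$, let $\nu=dt\otimes\mm\otimes dp$, and let $\mathcal C_r(z)=\{(t,\zeta):t\le T,\ |\zeta-\Phi_t(z)|<r\}$.

\smallskip\noindent{\bf Step 1.} We claim that for a.e.\ $z\in G$
\begin{equation}\label{dens}
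r^{-2n}\nu(\mathcal C_r(z)\setminus\KK)\to0 .
\end{equation}
Let $L$ be the bi-Lipschitz constant of the flow on $G$. If the balls $B_{Lr}(z)$ and $B_{Lr'}(z')$ are disjoint, then so are $\mathcal C_r(z)$ and $\mathcal C_{r'}(z')$. By Vitali's covering lemma, for every finite measure $\sigma$,
\[
\Leb\bigl(\{z\in G:\ \sup_rr^{-2n}\sigma(\mathcal C_r(z))>\alpha\}\bigr)\le C\|\sigma\|/\alpha .
\]
We apply this to the restriction of $\nu$ to $\{0<{\rm dist}(\cdot,\KK)<1/j\}$, whose mass tends to $0$ as $j\to\infty$. This gives \eqref{dens}.

\smallskip\noindent{\bf Step 2: proof of (c).}
Let $m_r^g$ be the restriction of $|D^2_yV_r|$ to the points $(t,y)$ such that $(t,X(t)+ry,P(t)+rq)\in\KK$ for some $|q|\le1$. Integrating in $q$ we get
\[
\|m_r^b\|\le Cr^{-2n}\nu(\mathcal C_{(R+1)r}(z)\setminus\KK)\to0 .
\]
If $(t_1,y_1)$ is one of these points, there is a trajectory $(X',P')$ issuing from $G$ with $X'(t_1)=X(t_1)+ry_1$ and $|P'-P|\le C_Rr$ at all times. Thus $|X'(t)-X(t)-ry_1|\le C_Rr\theta^2$ for $|t-t_1|\le4\theta^2$. The parabolic ball of centre $(t_1,y_1)$ and radius $2\theta$ therefore has mass at most
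\[
r^{-n}\int_0^T\mm\bigl(B_{C_R\theta r}(X'(t))\bigr)\,dt\le C_R\theta^n .
\]

\smallskip\noindent{\bf Step 3: convergence of the Hessians.}
Let $\pi$ be either $\mm$ or a component of $D^2U$, and let $\pi_r$ be, correspondingly, $|D^2_yV_r|$ or a component of $D^2_yV_r$. Let $\varphi$ range in a countable dense subset of $C([0,T])$, and let $I$ be a dyadic interval with left endpoint $t_I$. Restrict $\varphi(t)\,dt\otimes\pi\otimes dp$ to $\KK\cap\{t\in I\}$, and push it forward by $(t,\Phi_t(z'))\mapsto\Phi_{t_I}(z')$. By the differentiation theorem for measures, the blow-ups of the resulting measure at a.e.\ point converge to a multiple of $\Leb$. Since $(\Phi_{t_I})_\sharp\Leb\le\Leb$, for a.e.\ $z$ this happens at $\Phi_{t_I}(z)$, for all $I$ and $\varphi$. Call the multiple $c_{I,\varphi}$.

Fix a generation of dyadic intervals of length $h\le1$, and let $k=h^{-1/2}$. Take $\phi,\psi\in C^1_c(\R^n)$ with $\int\psi=1$, and set $\Psi(y,q)=\phi(y)k^{-n}\psi(q/k)$. Then
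\[
\int\varphi(t)\phi(y)\,d\pi_r=r^{-2n}\int\varphi(t)\,\Psi\Bigl(\frac{(x,p)-\Phi_t(z)}r\Bigr)\,dt\,d\pi(x)\,dp .
\]
By \eqref{dens} we may restrict the last integral to $\KK$, with an error $o(1)$.

For $z'\in G$ put $(y(t),q(t))=(\Phi_t(z')-\Phi_t(z))/r$, and suppose that this point lies in the support of $\Psi$ at some time of $I$. Then $|q|\le Ck$ at all times. Hence $y$ varies by at most $C\sqrt h$ on $I$, and stays bounded there. By \eqref{pair} and \eqref{tubes}, $q$ varies by at most $C$ on $I$. So replacing $\Psi(y(t),q(t))$ by $\Psi(y(t_I),q(t_I))$ changes it by at most $Ck^{-n}\sqrt h$, and only where $|y|\le C$ and $|q|\le Ck$. The total error is at most $C\sqrt h\int_0^Ta_{Cr}(X(t))\,dt$. We obtain
\[
\limsup_{r\to0}\Bigl|\int\varphi\phi\,d\pi_r-\sum_{|I|=h}c_{I,\varphi}\int\phi\,dy\Bigr|\le C\sqrt h .
\]
As $h$ is arbitrary, $\int\varphi\phi\,d\pi_r$ converges to $\int\phi\,dy$ times a number independent of $\phi$. In view of the mass bounds, there are measures $\QQ$ and $\mathsf n$ on $[0,T]$ such that
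\[
D_y^2V_r\rightharpoonup\QQ\otimes dy,\qquad|D^2_yV_r|\rightharpoonup\mathsf n\otimes dy .
\]

\smallskip\noindent{\bf Step 4: proof of (a) and (b).}
By Step 3, every weak limit point of $V_r$ differs from $V$ by an affine function of $y$ whose coefficients are measures in $t$. By \eqref{tele}, the functions
\[
\int V_r\varrho_\theta\,dy=r^{-2}(U_{\theta r}-U)(X),\qquad\int\nabla_y V_r\,\varrho_\theta\,dy=r^{-1}(F-F_{\theta r})(X)
\]
have norms in $L^1(0,T)$ at most $C\theta^2$ and $C\theta$. Letting $\theta\to0$ we see that the affine part vanishes.

Let $\Sigma$ be the set of atoms of $\mathsf n$. For closed intervals $J$ we have $\limsup_{\ell\to0}\int_Ja_\ell(X)\,dt\le C\mathsf n(J)$. Now (b) follows from \eqref{Vbound} by dominated convergence in $j$.
\end{proof}

\section{Approximate solutions with rough potentials}

In this section $n\ge3$. For a nonnegative measure $m$ on $\R^{1+n}$ and $j=2,3,4$ we set $\II_jm:=[\,\cdot\,]^{j-n-2}*m$. Recall that a parabolic ball of radius $\theta$ has volume $c\,\theta^{n+2}$.

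\begin{lemma}[Truncation]\label{trunc}
Let $m$ be finite and compactly supported, and let $\mathcal G=\{\II_4m\le2\}$. Then
\begin{equation}\label{cap}
\int_{\mathcal G}(\II_2m)^2+(\II_3m)^4\le C\|m\| .
\end{equation}
Moreover there is a function $0\le\chi\le1$, equal to $1$ on $\{\II_4m\le1\}$ and to $0$ outside $\mathcal G$, such that
\[
\int|\partial_t\chi|^2+|D^2_y\chi|^2+|\nabla_y\chi|^4\le C\|m\| .
\]
\end{lemma}

\begin{proof}
The set $\mathcal G$ is closed. Given $\alpha\in\R^{1+n}$, let $\alpha^*$ be a nearest point of $\mathcal G$ and let $\theta=[\alpha-\alpha^*]$. For every $\alpha'$,
\[
\int_{\mathcal G}[\zeta-\alpha]^{-n}[\zeta-\alpha']^{-n}\,d\zeta\le C\max\{\theta,[\alpha-\alpha']\}^{2-n}\le C[\alpha^*-\alpha']^{2-n}.
\]
Indeed, since $n>2$, the integral over the whole space is at most $C[\alpha-\alpha']^{2-n}$. And if $[\alpha-\alpha']\le\theta/2$, then $[\zeta-\alpha']\ge[\zeta-\alpha]/2\ge\theta/2$ on $\mathcal G$, which gives the bound $C\theta^{2-n}$.

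Integrating with respect to $dm(\alpha')$ we get at most $C\,\II_4m(\alpha^*)\le2C$. Integrating then with respect to $dm(\alpha)$ bounds the first term in \eqref{cap}. The second term is bounded by the first, because $(\II_3m)^2\le\II_2m\,\II_4m$.

Let $\chi=\vartheta(\II_4m)$, where $\vartheta:\R\to[0,1]$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By the homogeneity of the kernel,
\[
|\nabla_y\II_4m|\le C\II_3m,\qquad|\partial_t\II_4m|+|D^2_y\II_4m|\le C\II_2m .
\]
If $m$ is smooth, the estimate on $\chi$ follows from \eqref{cap} and the chain rule. The general case follows by mollifying $m$ and using weak lower semicontinuity.
\end{proof}

We now define the solution of
\begin{equation}\label{quad}
i\partial_tu=-\tfrac12\Delta u+\tfrac12\QQ(dt)y\cdot y\;u
\end{equation}
with datum $u_0$. Put $\bar\QQ(t)=\QQ([0,t])$ and $u(t):=e^{-i\bar\QQ(t)y\cdot y/2}\tilde u(t)$, where
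\[
i\partial_t\tilde u=\tfrac12(-i\nabla-\bar\QQ(t)y)^2\tilde u,\qquad\tilde u(0)=u_0 .
\]
The last Hamiltonian is quadratic with bounded measurable coefficients. Its propagator is therefore a unitary metaplectic operator, and if $u_0$ is a Schwartz function then $\tilde u$ is Lipschitz in $t$ with values in the Schwartz space.

\begin{proposition}[Corrected wave packet]\label{corr}
Let $z$ be as in Proposition~\ref{blow} and let $u_0$ be a Schwartz function. For $R\ge1$ let $\xi(y)=\xi_1(y/R)$, where $\xi_1\in C_c^\infty(B_1;[0,1])$ equals $1$ on $B_{1/2}$. There are functions $v_r\in W^{1,1}(0,T;L^2)\cap L^1(0,T;H^2)$, supported in $|y|\le R$, and real functions $\Theta_r$ such that:
\begin{itemize}
\item[(i)] with $C$ independent of $R$,
\[
\limsup_{r\to0}\Bigl(\|v_r(0)-u_0\|_2+\|(i\partial_t+\tfrac12\Delta-V_r)v_r\|_{L^1_tL^2_y}\Bigr)\le C/R;
\]
\item[(ii)] $\sup_t\|v_r(t)-\xi e^{-i\Theta_r(t)}u(t)\|_2\to0$;
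\item[(iii)] $\Theta_r(t)$ is bounded in $W^{1,1}(B_R)$ uniformly in $t$ and $r$, and tends to $0$ in $L^1(B_R)$ for $t\notin\Sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\zeta\in C_c^\infty(B_{3R})$ equal to $1$ on $B_{2R}$, and solve the heat equation
\[
\Theta_r(t):=\int_{[0,t]}e^{(t-t')\Delta}\bigl[\zeta(V_r-V)\bigr](dt').
\]
The bound in (iii) follows from Proposition~\ref{blow}(a). For the convergence we split the integral by a continuous cut-off near $t'=t$. The part away from $t$ tends to $0$ by weak convergence, and the rest is small in $L^1$ by Proposition~\ref{blow}(b).

Let $|D^2_yV_r|=m_r^g+m_r^b$ be the splitting on $[0,T]\times B_{3R}$, and let $\mathcal G_r$ and $\chi_r$ be given by Lemma~\ref{trunc} for $m_r^b$. Write $D=[0,T]\times B_R$. Since $\|m^b_r\|\to0$, both $1-\chi_r$ and $\partial_t\chi_r$ tend to $0$ in $L^2(D)$. Hence
\begin{equation}\label{chi}
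\sup_t\|1-\chi_r(t)\|_{L^2(B_R)}\to0 .
\end{equation}

\smallskip\noindent{\bf Estimates on the phase.} We claim that
\begin{equation}\label{phase}
\int_{D\cap\mathcal G_r}|\Delta\Theta_r|^2+|\nabla\Theta_r|^4\to0 .
\end{equation}
The functions $\Delta\Theta_r$ and $\nabla\Theta_r$ are the space-time convolutions of $\Delta(\zeta(V_r-V))$ with the heat kernel $\mathcal H$ and with $\nabla\Delta^{-1}\mathcal H$. These kernels are bounded by $C[\,\cdot\,]^{-n}$ and $C[\,\cdot\,]^{1-n}$, so they are locally integrable. The measures $\Delta(\zeta(V_r-V))$ have bounded mass and fixed compact support, and tend weakly to $0$. It follows that $\Delta\Theta_r$ and $\nabla\Theta_r$ tend to $0$ in $L^1(D)$.

The contribution of $V$ has bounded spatial derivatives, and the terms containing derivatives of $\zeta$ are supported at distance at least $R$ from $D$. Thus on $D$
\[
|\Delta\Theta_r|\le C_R(1+\II_2m_r^g+\II_2m_r^b),\qquad|\nabla\Theta_r|\le C_R(1+\II_3m_r^g+\II_3m_r^b).
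\]
For dyadic $\theta\le1$, let $k_\theta(t,y)$ be $\theta^{-n}$ times the $m^g_r$-mass of the parabolic ball of centre $(t,y)$ and radius $\theta$. Then $\|k_\theta\|_\infty\le C_R$ and $\|k_\theta\|_1\le C_R\theta^2$, so $\|k_\theta\|_3\le C_R\theta^{2/3}$. Summing over $\theta$, we find that $\II_2m_r^g$ is bounded in $L^3(D)$ and that $\II_3m^g_r$ is bounded in $L^\infty(D)$. The terms with $m_r^b$ are handled by \eqref{cap}. So the integrands in \eqref{phase} are uniformly integrable, and the claim follows.

\smallskip\noindent{\bf The approximate solution.}
On $D$ the function $\Xi_r:=\Theta_r+\frac12\bar\QQ(t)y\cdot y$ satisfies $\Xi_r(t)=\int_0^t(V_r+\Delta\Theta_r)\,dt'$. We set
\[
v_r:=\xi\chi_re^{-i\Xi_r}\tilde u=\xi\chi_re^{-i\Theta_r}u .
\]
For fixed $r$, $\zeta V_r$ is the sum of a bounded function and a function in $L^1_tC^\infty_y$. By parabolic regularity $\nabla\Theta_r$ is bounded and $D^2_y\Theta_r\in L^2(D)$, so $v_r$ has the stated regularity. Since $v_r(0)=\xi\chi_r(0)u_0$, \eqref{chi} gives (ii) and the bound on $v_r(0)-u_0$.

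The equations for $\tilde u$ and $\Xi_r$ give, on $D$,
\[
(i\partial_t+\tfrac12\Delta-V_r)(e^{-i\Theta_r}u)
=e^{-i\Theta_r}\Bigl[\bigl(1-\tfrac i2\bigr)u\Delta\Theta_r-i\nabla\Theta_r\cdot\nabla u-\tfrac12|\nabla\Theta_r|^2u\Bigr].
\]
By the Leibniz rule, $|(i\partial_t+\frac12\Delta-V_r)v_r|$ is therefore bounded by $|\nabla\xi||\nabla u|+|u\Delta\xi|$ plus
\[
C\,1_{D\cap\mathcal G_r}\bigl(|\Delta\Theta_r|+|\nabla\Theta_r|+|\nabla\Theta_r|^2+|\partial_t\chi_r|+|\Delta\chi_r|+|\nabla\chi_r|+|\nabla\chi_r|^2\bigr).
\]
The first quantity has norm at most $C/R$ in $L^1_tL^2_y$. The second tends to $0$ in $L^2(D)$ by \eqref{phase} and Lemma~\ref{trunc}.
\end{proof}

\section{Main convergence results}\label{smain}

We return to a general potential satisfying \eqref{hypU}, with $H_\e$ any selfadjoint realization as in the introduction.

\subsection{Random initial data}

\begin{theorem}[Rate of convergence]\label{rate}
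Let $K\subset\Omega\times\R^n$ be compact, $T>0$, $\Lambda\ge1$ and $\e\in(0,1)$. Let $\rho_w$ be random density operators satisfying \eqref{opineq}, and let $\mu_w$ be random probability measures with $\E\mu_w\le\Lambda\Leb$. Set $\delta_0:=\e+\E\,d(\Hus\rho_w,\mu_w)$. Then
\[
\E\Bigl[\Bigl(\sup_{t\in[0,T]}d\bigl(\Hus\rho_{t,w},(\Phi_t)_\sharp\mu_w\bigr)-4\mu_w(\R^{2n}\setminus K_T)\Bigr)^+\Bigr]
\le\frac{C\Lambda}{\log^2(2+1/\delta_0)},
\]
where $C$ depends only on $U$, $K$ and $T$.
\end{theorem}

\begin{proof}
Let $f_t$, $\eta_w$ and $\eta$ be as in Proposition~\ref{char}. Put $\kappa=\e^\beta+\E\,d(\Hus\rho_w,\mu_w)$, which we may assume small, and $d_w=d(f_0,\mu_w)$, so that $\E d_w\le C\kappa$. Let $\delta$ be a power of $2$ comparable to $\sqrt\kappa$. Let $s=c\log(1/\kappa)$, with $c$ so small that, for two curves with $N_\delta\le s$, the factor in Theorem~\ref{stab}(ii) is at most $L:=\kappa^{-1/4}$. Let $G=G_s$.

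Call a curve good if $\df(\g)\le\delta$ and $N_\delta(\g)\le s$. By Proposition~\ref{char}(c) and Theorem~\ref{stab}(i),
\[
\eta(\text{not good})\le C\Lambda(\sqrt\kappa+s^{-2}).
\]
If $\g$ is good, $z\in G$ and $|\g(0)-z|\le\delta$, then $|\g(t)-\Phi_t(z)|\le2L\delta$ during the lifespan of $\g$. Since $L\delta$ is small, $\g$ never reaches $\partial O$.

Let $\chi=(1-{\rm dist}(\cdot,G)/\delta)^+$. Let $\eta_w'$ be the restriction of $\eta_w$ to good curves, multiplied by the weight $\bigl(\chi f_0/(f_0+\e)\bigr)(\g(0))$. Its mass is $1-m_w$, where
\[
m_w\le\mu_w(G^c)+d_w/\delta+\eta_w(\text{not good}).
\]
By Proposition~\ref{char}(b), the law of $\g(0)$ under $\eta'_w$ differs from $f_0$ by $m_w$ in total variation. The law of $\g(t)$ differs from $f_t$ by at most $m_w+2\e\Leb(O)$.

Fix $t$, and $\phi$ with $|\phi|\le1$ and ${\rm Lip}\,\phi\le1$. Extend $\phi\circ\Phi_t$ from $G$ to an $L$-Lipschitz function $\tilde\phi$ with $|\tilde\phi|\le1$. Then $|\phi(\g(t))-\tilde\phi(\g(0))|\le3L\delta$ for $\eta_w'$-a.e.\ $\g$. Therefore
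\begin{align*}
\Bigl|\int\phi f_t-\int\tilde\phi f_0\Bigr|&\le2m_w+C\e+3L\delta,\\
\Bigl|\int\tilde\phi f_0-\int\phi\,d(\Phi_t)_\sharp\mu_w\Bigr|&\le Ld_w+2\mu_w(G^c).
\end{align*}
These bounds are uniform in $t$ and $\phi$. We add them, use Proposition~\ref{char}(a), and note that $\E\mu_w(K_T\setminus G)\le C\Lambda s^{-2}$. The expectation in the statement is then at most $C\Lambda(s^{-2}+\kappa^{1/4})$. Since $\kappa\le2\delta_0^\beta$, the proof is complete.
\end{proof}

\begin{corollary}\label{qual}
Assume that $\Omega$ has full measure and $T_*=\infty$ a.e. Let $\rho^\e_w$ satisfy \eqref{opineq} with $\Lambda$ independent of $\e$, and let $\Hus\rho^\e_w$ converge in probability to a probability measure $\mu_w$. Then \eqref{old} holds. The convergence is almost sure along any sequence $\e_k\to0$ such that $\sum_k\log^{-2}(2+1/\delta_0(\e_k))<\infty$.
\end{corollary}

\begin{proof}
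We have $\E\mu_w\le\Lambda\Leb$, because $\E\Hus\rho^\e_w\le\Lambda$. Hence $\mu_w(\R^{2n}\setminus K_T)\to0$ almost surely as $K$ exhausts $\Omega\times\R^n$. Apply Theorem~\ref{rate}, and sum over $k$ for the second statement.
\end{proof}

\begin{remark}\rm
For the potentials of \cite{AFFGP,FLP}, with $\Omega$ the complement of the Coulomb singularities, conservation of energy shows that every compact subset of $\Omega\times\R^n$ lies in some $K_T$, up to a null set. So Corollary~\ref{qual} applies. Consider in particular the wave packets of \cite{AFFGP},
\[
\e^{-n\alpha/2}\phi_0\bigl((x-x_0)/\e^\alpha\bigr)e^{ip_0\cdot x/\e},\qquad\phi_0\in C^2_c(\R^n),\quad\|\phi_0\|_2=1,\quad0<\alpha<1 .
\]
If $w=(x_0,p_0)$ has a bounded density, then \eqref{opineq} holds by Plancherel's theorem, $\mu_w=\delta_w$, and $\delta_0\le C\e^{\min\{\alpha,1-\alpha\}}$. We obtain \eqref{new} when the density has compact support in $\Omega\times\R^n$, and convergence for a.e.\ $(x_0,p_0)$ along every geometric sequence.
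\end{remark}

\subsection{Almost every coherent state}

\begin{theorem}[Propagation of coherent states]\label{ae}
There is a null set, depending only on $U$, outside which every $z\in\Omega\times\R^n$ has the following properties. Write $\Phi_t(z)=(X(t),P(t))$ and $S(t)=\int_0^t(|P|^2/2-U(X))\,dt'$, and let $T<T_*(z)$.
\begin{itemize}
\item[(i)] As $r\to0$, the measures $(D^2U*\varrho_r)(X(t))\,dt$ converge weakly on $[0,T_*(z))$ to a measure $\QQ$.
\item[(ii)] There is a countable set of times outside which \eqref{norm} holds for all $u_0\in L^2(\R^n)$, with $u$ the solution of \eqref{quad}.
\item[(iii)] If $\|u_0\|_2=1$ and $\psi^\e_t=e^{-itH_\e/\e}\TT_z^\e u_0$, then
\[
\lim_{M\to\infty}\limsup_{\e\to0}\sup_{t\in[0,T]}\int_{|\zeta-\Phi_t(z)|>M\sqrt\e}\Hus\psi^\e_t(\zeta)\,d\zeta=0 .
\]
In particular $\sup_{t\le T}d(\Hus\psi_t^\e,\delta_{\Phi_t(z)})\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
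If $n\le2$ we add two free variables, take tensor products as initial data, and use Fubini's theorem. So let $n\ge3$. Countably many choices of $K$, $T$ and $s$ suffice, so we may assume that $z\in G_s$ is as in Proposition~\ref{blow}. Statement (i) is contained in Step 3 of its proof. By density and unitarity we may take $u_0$ in the Schwartz class.

Put $r=\sqrt\e$, and define $u_r$ by $\psi_t^\e=e^{iS(t)/\e}\TT^\e_{\Phi_t(z)}u_r(t)$. Let $v_r$ be as in Proposition~\ref{corr}. For small $r$ the function $e^{iS/\e}\TT^\e_{\Phi_t(z)}v_r$ belongs to $W^{1,1}(0,T;L^2)\cap L^1(0,T;D(H_\e))$. Using $\dot X=P$ and $\dot P=F(X)$ we compute
\[
\Bigl(i\partial_t-\frac1\e H_\e\Bigr)\bigl(e^{iS/\e}\TT^\e_{\Phi_t(z)}v_r\bigr)
=e^{iS/\e}\TT^\e_{\Phi_t(z)}\Bigl(i\partial_t+\frac12\Delta-V_r\Bigr)v_r .
\]
Duhamel's formula and Proposition~\ref{corr}(i),(ii) give
\[
\limsup_{r\to0}\sup_{t\le T}\|u_r(t)-\xi e^{-i\Theta_r(t)}u(t)\|_2\le C/R .
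\]
For $t\notin\Sigma$ we have $\xi e^{-i\Theta_r(t)}u(t)\to\xi u(t)$ in $L^2$. Letting $R\to\infty$ proves (ii).

For fixed $R$, the functions $\xi e^{-i\Theta_r(t)}u(t)$ are supported in $B_R$ and bounded in $W^{1,1}\cap L^\infty$, uniformly in $t$ and $r$. They form a relatively compact subset of $L^2$, so their Husimi transforms at $\e=1$ are tight. Since $\Hus\psi^\e_t(\Phi_t(z)+\sqrt\e\,\zeta)=\e^{-n}\tilde W_1u_r(t)(\zeta)$, statement (iii) follows by letting $M\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Optimality of the rate}

Let $\Omega=\R^n$ and
\[
\mathcal E_\e(z):=\sup_{t\in[0,3]}d\bigl(\Hus(e^{-itH_\e/\e}\TT^\e_z\phi_*),\delta_{\Phi_t(z)}\bigr).
\]
Theorem~\ref{rate} gives $\int_{K_3}\mathcal E_\e\,dz\le C|\log\e|^{-2}$.

\begin{theorem}[Lower bounds]\label{sharp}
Let $n\ge3$ and $0<\omega(\e)=o(|\log\e|^{-2})$. There are a continuous compactly supported potential $U\in W^{2,1}(\R^n)$ and a compact set $K$ such that
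\[
\limsup_{\e\to0}\frac1{\omega(\e)}\int_{K_3}\mathcal E_\e(z)\,dz=\infty .
\]
If $\omega(\e)=o(|\log\e|^{-4})$, then $U$ can be chosen Lipschitz.
\end{theorem}

The potential is built from narrow channels containing a sequence of thin corrugated lenses. Let $k$ be large and $h$ small, and let $\sigma\in C_c^\infty(0,1)$ be nonnegative with integral one. Given $N$, set $\tau_j=j\pi/2$, $\lambda_j=h2^{j-N}$ and
\[
\mathcal U(\tau,y):=\frac{y^2}2+\sum_{j=1}^N\frac{k\lambda_j}h\,\sigma\Bigl(\frac{\tau-\tau_j}{h\lambda_j}\Bigr)\cos\Bigl(\frac y{\lambda_j}+\theta_j\Bigr),
\]
with independent phases $\theta_j$ uniformly distributed in $[0,2\pi]$. For $y$ in a bounded set, and uniformly in $N$, $\tau_0$ and the phases,
\begin{equation}\label{lensb}
|\mathcal U|+|\nabla\mathcal U|\le C_{k,h},\qquad\int_{\tau_0}^{\tau_0+1}\sup_y|D^2\mathcal U|\,d\tau\le C_{k,h}.
\end{equation}

\begin{lemma}[Separation of trajectories]\label{sep}
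There are $k,h,c>0$ and $v_0\ge4$ with the following property, for all $N$ and all $v\ge v_0$. For the Hamiltonian $\frac12(p^2+q^2)+\mathcal U(x/v,y)$, take an initial point with
\[
x_0\le0,\qquad v\le p_0\le(1+h)v,\qquad1\le y_0^2+q_0^2\le4,
\]
and a second one obtained by rotating $(y_0,q_0)$ through the angle $2^{-N}$. Both trajectories satisfy $y^2+q^2\le9$ and $v/2\le p\le2v$. With probability at least $1/2$, their momenta $q$ differ by at least $c$ at some time before $2(|x_0|/v+N+3)$.
\end{lemma}

\begin{proof}
We choose $k$ large, then $h$ small, then $v_0$ large; the constant $c$ will not depend on $v_0$. We use $\tau=x/v$ as independent variable. The two trajectories have the same energy, so they solve the same system
\[
y'=mq,\qquad q'=-m\,\partial_y\mathcal U,\qquad t'=m,
\]
where
\[
m:=v\bigl(p_0^2+y_0^2+q_0^2-q^2-2\mathcal U\bigr)^{-1/2}.
\]
For $v_0$ large we have $|m-1|\le2h$ and $|\nabla_{y,q}m|\le h$ on the disc of radius $3$.

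The $j$-th lens changes $(y^2+q^2)^{1/2}$ by at most $2k\lambda_j$, and these changes add up to at most $4kh\le1/2$. This gives the stated bounds on the trajectories. It also gives $|m-v/p_0|\le C_{k,h}\lambda_jv^{-2}$ on $[\tau_j,\tau_{j+1}]$. Hence the times at which the two trajectories reach $\tau_{N+1}$ differ by at most $C_{k,h}v^{-2}$.

Let $(\Delta y_j,\Delta q_j)$ be their difference at $\tau_j$, let $y_j$ be the position of the first one there, and put $D_j=\max\{k|\Delta y_j|,|\Delta q_j|\}$. Since $\int_{\tau_j}^{\tau_{j+1}}\sup_y|\partial_y^2\mathcal U|\,d\tau\le Ck$, Gronwall's lemma shows that the size of the difference changes at most by a factor $C_k$ on $[\tau_j,\tau_{j+1}]$. In particular $D_{j+1}\ge D_j/C_k$.

Suppose that $D_j\le h\lambda_j$. While they cross the lens, both positions stay within $Ch\lambda_j$ of $y_j$, and their difference is $\Delta y_j+O_k(h)D_j$. So the lens adds $k\cos(\theta_j+y_j/\lambda_j)\Delta y_j+O_k(h)D_j$ to the difference of the momenta. The rest of the step acts on the difference as a quarter turn, up to an error $O_k(h)D_j$. Thus
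\[
D_{j+1}\ge k|\Delta y_{j+1}|\ge k(Z_j-C_kh)D_j,\qquad
Z_j:=\frac{|\Delta q_j+k\cos(\theta_j+y_j/\lambda_j)\Delta y_j|}{D_j}.
\]
Condition on $\theta_1,\dots,\theta_{j-1}$. If $k|\Delta y_j|<D_j/2$ then $Z_j\ge1/2$. Otherwise the coefficient of the cosine in $Z_j$ has modulus at least $1/2$. In both cases $\P(Z_j\le u)\le C\sqrt u$, with an absolute constant. Consequently
\[
\E\bigl[(D_j/D_{j+1})^{1/4}\,\big|\,\theta_1,\dots,\theta_{j-1}\bigr]\le Ck^{-1/4}+C_k\sqrt h\le1/4 .
\]

Set $Y_j=(\lambda_j/D_j)^{1/4}$. If $D_j>h\lambda_j$ then $Y_{j+1}\le C_{k,h}$. Together with the last estimate this gives $\E Y_{j+1}\le\frac12\E Y_j+C_{k,h}$. Since $Y_1\le1$, we get $\E Y_{N+1}\le C_{k,h}$. As $\lambda_{N+1}=2h$, with probability at least $1/2$ we have $|(\Delta y_{N+1},\Delta q_{N+1})|\ge2c$, for some $c=c(k,h)$.

For $v_0$ large, the difference at equal times is then at least $c$ once both trajectories have passed $\tau_{N+1}$. From then on it rotates rigidly, so within a further time $\pi$ it points in the $q$ direction. The bound on the total time follows from $m\le1+2h$.
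\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\zeta\in C_c^\infty(\R^n)$ equal $1$ on a large ball, depending on $n$ and $v_0$. For the first and the second statement we use, respectively,
\begin{align*}
U_N&:=\bigl[\mathcal U(Nx_1/v_0,Nx_2)+N^2x_3^2/2\bigr]\,\zeta(x_1,Nx_2,Nx_3,x_4,\dots,x_n),\\
U_N&:=N^{-2}\,\mathcal U(Nx_1/v_0,N^2x_2)\,\zeta(x_1,N^2x_2,x_3,\dots,x_n).
\end{align*}
In both cases the support has a cross-section of measure $O(N^{-2})$. By \eqref{lensb}, $U_N$ is bounded in $L^\infty\cap W^{2,1}$ uniformly in $N$, and in the second case also in $W^{1,\infty}$.

Put $\kappa=1$ in the first case and $\kappa=1/N$ in the second. Where $\zeta=1$, the variables
\[
(x,y,p,q)=(Nx_1,Nx_2,p_1,p_2)/\kappa,
\]
as functions of the time $Nt$, evolve as in Lemma~\ref{sep} with $v=v_0/\kappa$. Let $\mathcal Z_N$ be the set of initial points with
\[
-1\le x_1\le0,\qquad v_0\le p_1\le(1+h)v_0,\qquad1\le y^2+q^2\le4,
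\]
all other positions and momenta in $[-1,1]$, and, in the first case, $|x_3|\le1/N$. Its measure is at least $cN^{-2}$, respectively $cN^{-3}$. Up to time $3$ its trajectories stay in a fixed compact set, and in the region where $\zeta=1$.

The rotation $z\mapsto z'$ of Lemma~\ref{sep} preserves $\mathcal Z_N$ and Lebesgue measure, and $|z-z'|\le C2^{-N}$. By that lemma and Fubini's theorem, for $N\ge12$ we can fix the phases so that
\begin{equation}\label{seps}
\int_{\mathcal Z_N}\sup_{t\le3}\min\{|\Phi_t(z)-\Phi_t(z')|,2\}\,dz\ge cN^{-\nu},
\end{equation}
where $\nu=2$ in the first case and $\nu=4$ in the second.

Let $b_i=2^{-i}$, and choose $N_i\ge\max\{i,12\}$ so large that $\omega(2^{-N_i})N_i^\nu\le b_i^{2n+2}$ and $2^{-N_i/2}N_i^\nu\le b_i^{2n+2}$. Define
\[
U(x):=\sum_ib_i^2\,U_{N_i}\bigl((x-x^i)/b_i\bigr),
\]
with centres $x^i$ chosen so that the supports are disjoint and lie in a bounded set. This potential has the required regularity. The trajectories considered above are dilated by $b_i$ and translated, with the same time scale. They stay in a region where $U$ is smooth, so they are those of the maximal flow, and they lie in a fixed compact set $K$. After the dilation, the right hand side of \eqref{seps} becomes $cb_i^{2n+1}N_i^{-\nu}$.

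Take $\e=2^{-N_i}$. The projections on $\TT_z^\e\phi_*$ and $\TT^\e_{z'}\phi_*$ differ in trace norm by at most $C|z-z'|/\sqrt\e\le C\sqrt\e$. This distance is preserved by the evolution, and it bounds the $L^1$ distance of the Husimi transforms. By the triangle inequality,
\[
\mathcal E_\e(z)+\mathcal E_\e(z')\ge\sup_{t\le3}\min\{|\Phi_t(z)-\Phi_t(z')|,2\}-C\sqrt\e .
\]
Integrating, we get $\int_{K_3}\mathcal E_\e\,dz\ge cb_i^{2n+1}N_i^{-\nu}\ge c\,\omega(\e)/b_i$ for large $i$.
\end{proof}

\end{document}
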